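\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{nonhol}{Non-holonomicity}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Gromov--Witten potentials of $\PP^r$]{Gromov--Witten potentials of $\PP^r$:\\ irreducibility for the plane and non-holonomicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

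\begin{document}

\begin{abstract}
We study differential equations for the generating series of the numbers of genus $g$ plane curves through general points. We prove that, for every $g$, this series satisfies no algebraic differential equation of order at most two. This remains true if the coefficients are built from solutions of arbitrary linear equations, abelian functions, and solutions of other equations of order at most two. In particular, the third order equation that encodes Kontsevich's recursion is irreducible, and in no genus do the curve counts obey a linear recursion with polynomial coefficients.

We also prove that the Gromov--Witten potential of $\PP^r$ is not holonomic, for any $r\geq 2$ and any genus. The Givental--Teleman classification turns both statements into properties of a finitely generated field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

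This paper is concerned with the nature of the functions that count curves in projective space.

\subsection{Basic set-up}
Fix $r\geq 2$ and put $n=r+1$. Let $H$ be the hyperplane class of $\PP^r$, and write
$$t=\sum_{a=0}^r t_aH^a,\qquad \partial_a=\frac{\partial}{\partial t_a},\qquad q=e^{t_1}.$$
The genus $g$ potential of $\PP^r$ is
$$F_g(t)=\sum_{d,m\geq 0}\frac{1}{m!}\langle t,\ldots,t\rangle_{g,m,d}.$$

For $r=2$, let $N_{g,d}$ be the number of irreducible plane curves of degree $d$ and genus $g$ through $3d-1+g$ general points, and set
$$\Phi_g(X)=\sum_{d\geq 1}\frac{N_{g,d}}{(3d-1+g)!}\,e^{dX}.$$
These series converge for $\operatorname{Re}X\ll0$. Up to a polynomial, $F_g$ equals $t_2^{g-1}\Phi_g(t_1+3\log t_2)$. We put
$$f_g=\Phi_g\quad(g\neq1),\qquad f_1=\Phi_1'.$$

Consider differential fields of germs of meromorphic functions of $X$. We call an extension $k\subset k'$ of such fields a \emph{step} if one of the following holds:
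\begin{enumerate}
\item $k'$ has transcendence degree at most $2$ over $k$;
\item $k'$ is generated by solutions of a linear differential equation over $k$, of any order;
\item $k'$ is generated by the values, at a tuple of elements of $k$, of the abelian functions belonging to an abelian variety.
\end{enumerate}
A field is \emph{of order two} if it is reached from $\C$ in finitely many steps. Elementary functions, hypergeometric functions, elliptic functions and Painlev\'e transcendents all lie in fields of order two.

\subsection{Results}
Kontsevich's recursion \cite{km} for the numbers $N_{0,d}=1,1,12,620,\ldots$ is equivalent to the equation
\begin{equation}\label{eqn:kontsevich}
(27+2\Phi_0'-3\Phi_0'')\,\Phi_0'''=6\Phi_0-33\Phi_0'+54\Phi_0''+(\Phi_0'')^2,
\end{equation}
see \cite{di}. The problem we address is whether this equation, or those of higher genus, can be reduced to simpler ones.

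Dubrovin \cite{du} and Manin \cite{man} related (\ref{eqn:kontsevich}) to the sixth Painlev\'e equation, whose irreducibility is studied in \cite{wa} and \cite{cl}. These results do not settle the problem. The Painlev\'e equation has order two, and its independent variable is a transcendental function of $X$. The expansion of $\Phi_0$ at its first singular point is studied in \cite{di} and \cite{gu2}. It has an algebraic branch point, so the usual asymptotic test for non-holonomicity \cite{fgs} does not apply. To our knowledge, it was not known even whether the numbers $N_{0,d}$ satisfy a linear recursion with polynomial coefficients.

For the modular function $j$, which also satisfies an equation of order three, equations of lower order were ruled out by Mahler \cite{mah} and Nishioka \cite{ni}. We prove a statement of this kind for plane curves of every genus.

\begin{mainthm}[=Theorem \ref{thm:main}]
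Let $g\geq0$ and let $k$ be a field of order two. Then $f_g,f_g',f_g''$ are algebraically independent over $k$, while $f_g'''$ is algebraic over $\C(f_g,f_g',f_g'')$.
\end{mainthm}

Thus $\Phi_g$ lies in no field of order two, and it satisfies no algebraic differential equation of order at most two over such a field. In particular, the sequence $(N_{g,d})_{d\geq1}$ is not P-recursive for any $g$ (Corollary \ref{cor:recursion}).

In higher dimensions we do not prove irreducibility, but we exclude linear equations.

\begin{nonhol}[=Theorem \ref{thm:nonhol}]
Let $r\geq2$, $g\geq0$ and $1\leq a\leq r$. No nonzero linear differential operator in $\partial_a$ with coefficients in $\C(t_0,\ldots,t_r,q)$ annihilates $F_g$.
\end{nonhol}

We first use the Givental--Teleman graph sum to place the potentials of all genera in one finitely generated field. This way of proving finite generation is used for local projective spaces in \cite{lp} and \cite{gt}. To work in this field we need to know that its generators are independent. We check this with Goldman's twist flows \cite{go}, realized by letting two poles of a Fuchsian system collide as in \cite{ji}. The resulting deformations of exceptional bases are of the kind studied by Bondal \cite{bo}. Non-holonomicity then follows by locating a pole of the graph sum.

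For the Main Theorem, we show that the flow of (\ref{eqn:kontsevich}) preserves no algebraic field of lines or planes other than its own direction field. This is done by a formal analysis along the curve on which both sides of (\ref{eqn:kontsevich}) vanish. A theorem of Jaoui and Moosa \cite{jm} completes the proof. The use of invariant foliations and webs for such questions is due to Jaoui \cite{ja}, and the use of weights to exclude invariant polynomials is familiar from \cite{uw}.

\subsection{Outline}
Section \ref{sec:GW} recalls the Frobenius structure of $\PP^r$ and proves finite generation. Section \ref{sec:field} identifies the field of functions. In Section \ref{sec:poles} we compute poles of the potentials and deduce non-holonomicity. Section \ref{sec:plane} treats the plane and contains the proof of the Main Theorem.

\subsection{Notation}
We write $(\ ,\ )$ for the Poincar\'e pairing, $\one=H^0$ for the unit, and $\bullet$ for the big quantum product. The grading operator $\mu$ is given by $\mu H^a=(a-\frac r2)H^a$. It is skew-adjoint.

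\section{Gromov--Witten theory of \texorpdfstring{$\PP^r$}{Pr}}\label{sec:GW}

In this section, we express the potentials as rational functions of a single operator.

\subsection{Frobenius structure}
Let $E=n\partial_1+\sum_a(1-a)t_a\partial_a$ be the Euler vector field. Put $U(t)=E\bullet_t$ and $C_a=H^a\bullet_t$. The homogeneity of $F_0$ gives
\begin{equation}\label{eqn:entries}
U_{ab}:=(UH^a,H^b)=(a+b+1-r)\,\partial_a\partial_bF_0+n\,\delta_{a+b,r-1},
\end{equation}
and hence
\begin{equation}\label{eqn:dU}
\partial_aU=C_a-[\mu,C_a].
\end{equation}
Let $\cU$ be the affine space of self-adjoint operators with $U_{ab}=n$ whenever $a+b=r-1$. The remaining entries $U_{ab}$ with $a\leq b$ are coordinates on $\cU$, so
\begin{equation}\label{eqn:dimU}
\dim\cU=\tfrac12n(n+1)-\lfloor n/2\rfloor .
\end{equation}
Set
$$\Delta(U)=\det(\one,U\one,\ldots,U^r\one).$$
Where $\Delta\neq0$, the operator $C_a$ is the unique polynomial in $U$ with $C_a\one=H^a$. Thus (\ref{eqn:dU}) defines rational vector fields $\partial_a$ on $\cU$. At $t=0$ we have $U=nH\bullet$ and $H^{\bullet n}=\one$, so $U(0)$ has distinct eigenvalues and $\Delta(U(0))\neq0$. In particular, the solution $U(t)$ of (\ref{eqn:dU}) converges near $t=0$.

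The vector fields $E_j=E^{\bullet j}$ are polynomial on $\cU$:
\begin{equation}\label{eqn:Ej}
E_jU=U^j-[\mu,U^j],\qquad E_jt_1=(U^j\one,H^{r-1}).
\end{equation}
The field $E_1$ generates the $\C^*$-action in which the coordinate $U_{ab}$ has weight $a+b+1-r$.

Suppose that $U\in\cU$ has distinct eigenvalues $u_1,\ldots,u_n$. Let $v_1,\ldots,v_n$ be an orthonormal eigenbasis, and let $P_i$ be the orthogonal projection onto $\C v_i$. Put
$$\psi_{ia}=(v_i,H^a),\qquad\psi_i=\psi_{i0},\qquad V_{ij}=(v_i,\mu v_j).$$
Locally, $\Delta$ is a unit times $\psi_1\cdots\psi_n$. We have $C_a=\sum_i(\psi_{ia}/\psi_i)P_i$, so
\begin{equation}\label{eqn:Di}
\partial_a=\sum_i\frac{\psi_{ia}}{\psi_i}D_i,\qquad\text{where}\quad D_iU=P_i-[\mu,P_i].
\end{equation}
First order perturbation theory gives
\begin{equation}\label{eqn:Dpsi}
D_iu_j=\delta_{ij},\qquad D_i\psi_i=\sum_{j\neq i}\frac{V_{ij}\psi_j}{u_i-u_j}.
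\end{equation}

\subsection{Formulas for the potentials}
The $R$-matrix $R(z)=\mathrm{Id}+R_1z+\cdots$ is determined by
$$[R_{k+1},U]=(k+\mu)R_k.$$
In the basis $v_i$, its entries are polynomials in the $V_{ij}$ and the $(u_i-u_j)^{-1}$. In particular, $(R_1)_{ij}=V_{ij}/(u_j-u_i)$ for $i\neq j$. Write
$$z\bigl(\mathrm{Id}-R(z)^{-1}\bigr)\one=\sum_{c\geq2}\sum_i\sT^i_c\,v_i\,z^c.$$
Then $\sT^i_2=\sum_j(R_1)_{ij}\psi_j$, and (\ref{eqn:Dpsi}) shows that
\begin{equation}\label{eqn:T2}
\sT_2^i=-D_i\psi_i\qquad\text{where }\psi_i=0.
\end{equation}

We use the following formulas of Givental \cite{gi1}, \cite{gi2}, which hold by Teleman's classification \cite{te}. Our conventions are those of \cite{ppz}. In genus $0$ and $1$,
\begin{equation}\label{eqn:low}
\partial_a\partial_b\partial_cF_0=\sum_i\frac{\psi_{ia}\psi_{ib}\psi_{ic}}{\psi_i},\qquad
dF_1=\sum_i\Bigl(\frac12(R_1)_{ii}\,du_i-\frac1{24}\,d\log\psi_i\Bigr).
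\end{equation}
For $g\geq2$, the potential $F_g$ is a finite sum over stable graphs of genus $g$ without legs. Each vertex has a label $i\in\{1,\ldots,n\}$ and each half-edge has an exponent $b\geq0$. An edge contributes a polynomial in the entries of the $R_k$. A vertex of genus $h$ and label $i$, whose half-edges have exponents $b_1,\ldots,b_m$, contributes
\begin{equation}\label{eqn:vertex}
\sum_{k\geq0}\frac{\psi_i^{\,2-2h-m-k}}{k!}\sum_{c_1,\ldots,c_k\geq2}\langle\tau_{b_1}\cdots\tau_{b_m}\tau_{c_1}\cdots\tau_{c_k}\rangle_h\,\sT^i_{c_1}\cdots\sT^i_{c_k}.
\end{equation}
The brackets are integrals of cotangent line classes over $\overline{M}_{h,m+k}$. For dimension reasons, only terms with $k\leq3h-3+m$ occur.

\begin{prop}[Finite generation]\label{prop:fg}
The functions $\partial_a\partial_b\partial_cF_0$, $\partial_aF_1$, and $F_g$ for $g\geq2$ are the values at $U(t)$ of rational functions on $\cU$.
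\end{prop}

\begin{proof}
The formulas above make sense at every $U\in\cU$ with distinct eigenvalues and $\Delta\neq0$, and they define algebraic functions there. They do not depend on the order of the $u_i$ or on the signs of the $v_i$. Hence they are rational.
\end{proof}

\section{Field of functions for \texorpdfstring{$\PP^r$}{Pr}}\label{sec:field}

Let $Y\subset\cU$ be the Zariski closure of the germ $U(t)$. In this section, we show that $Y=\cU$.

\subsection{The Fuchsian system}
Fix $\nu=\frac14$, $\zeta=e^{2\pi\sqrt{-1}\nu}$ and $M=\nu-\mu$. The operator $M$ is invertible. Consider the system
\begin{equation}\label{eqn:fuchs}
\frac{d\varphi}{d\lambda}=(\lambda-U)^{-1}M\varphi=\sum_i\frac{A_i}{\lambda-u_i}\,\varphi,\qquad A_i=P_iM.
\end{equation}
Each $A_i$ has rank one and trace $\nu$. So the local monodromies are \emph{reflections}, by which we mean operators that fix a hyperplane pointwise and have determinant $\zeta$.

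Let $\mathcal V$ be the space of solutions of (\ref{eqn:fuchs}) for $U=U(0)$, at a base point near $\infty$. The monodromy of (\ref{eqn:fuchs}) is determined by the Stokes matrix, see \cite{bjl} and \cite[Theorem 1.4.1]{cm}. The Stokes matrix of $\PP^r$ is computed in \cite{gu1}. Together these results say the following.

\begin{prop}[\cite{cm}, \cite{gu1}]\label{prop:monodromy}
There is an identification $\mathcal V\simeq K_0(\PP^r)\otimes\C$, with Euler form $\chi$, and a distinguished system of loops around the $u_i$, whose monodromies are $T_i^0=T_{\varphi_i}$. Here $\varphi_i=[\mathcal O(i)]$ for $1\leq i\leq n$, and
$$T_\varphi(v)=v-\bigl(\chi(\varphi,v)-\zeta\chi(v,\varphi)\bigr)\varphi.$$
The monodromy along a large circle is $T_1^0\cdots T_n^0$.
\end{prop}

We call a basis of $\mathcal V$ \emph{exceptional} if its Gram matrix is upper unitriangular. The Gram matrix $S$ of the basis $(\varphi_i)$ satisfies
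\begin{equation}\label{eqn:S}
S_{ij}=\binom{r+j-i}{r}\geq3\qquad\text{for }i<j.
\end{equation}
The braid group acts on tuples of reflections, preserving their product. For a tuple given by an exceptional basis, a direct computation shows that the elementary moves are the mutations
$$(\varphi,\varphi')\mapsto(\varphi'-\chi(\varphi,\varphi')\varphi,\ \varphi),\qquad(\varphi,\varphi')\mapsto(\varphi',\ \varphi-\chi(\varphi,\varphi')\varphi')$$
of adjacent pairs.

Let $\mathcal B$ be the space of configurations of $n$ points in $\C$ with a distinguished system of loops. It is the universal cover of the configuration space. Let $T=(T_1,\ldots,T_n)$ be a tuple of reflections of $\mathcal V$ with the same product as $T^0$, and let $b\in\mathcal B$. Take the flat bundle with monodromy $T$ on the complement of $b$. Extend it over the points $u_i$ with exponents $0$ and $\nu$, and over $\infty$ by the germ of (\ref{eqn:fuchs}) for $U(0)$. This gives a bundle $\mathcal E(T,b)$ on $\PP^1$, with a logarithmic connection and a frame at $\infty$.

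If $\mathcal E(T,b)$ is trivial, then the frame extends globally. The connection becomes a Fuchsian system whose residues $A_i$ have rank one and sum $M$. We define
$$U(T,b)=\sum_iu_iA_iM^{-1}.$$
The $A_iM^{-1}$ are $n$ operators of rank one with sum $\mathrm{Id}$. Hence they are the eigenprojections of $U(T,b)$, and the Fuchsian system is (\ref{eqn:fuchs}) for this operator.

We need two facts from \cite{mal}.
\begin{itemize}
\item Suppose that a holomorphic family of bundles on $\PP^1$ over a connected manifold has a trivial member. Then the nontrivial members lie over a hypersurface, and the trivialization with a prescribed value at $\infty$ is meromorphic in the parameters.
\item For fixed $T$, the $A_i$ satisfy the Schlesinger equations $\partial A_j/\partial u_i=[A_i,A_j]/(u_i-u_j)$ for $j\neq i$.
\end{itemize}
The Schlesinger equations give $\partial U/\partial u_i=(A_i-[A_i,M])M^{-1}=P_i-[\mu,P_i]$, which is (\ref{eqn:Di}). So near the base point $b^0\in\mathcal B$, the map $U(T^0,b)$ is $U(t)$ written in the coordinates $u_i$.

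We call $T$ \emph{admissible} if $\mathcal E(T,b)$ is trivial for some $b$, and $U(T,b)\in Y$ for all such $b$. By analytic continuation, it suffices to check the second condition on a nonempty open set. Thus $T^0$ is admissible. Braid moves preserve admissibility, since they only change the system of loops.

\subsection{Twists}
Call a pair $(T_1,T_2)$ of reflections \emph{hyperbolic} if $T_1T_2$ has an eigenvalue of absolute value different from $1$. In this case the images of $T_1-1$ and $T_2-1$ span a plane $\Pi$. On $\Pi$, the product $T_1T_2$ has eigenvalues $\zeta e^{\pm2\pi\sqrt{-1}\sigma}$ with $\sigma\notin\mathbb R$. The common fixed space $\Pi'$ of the pair is a complement to $\Pi$. The pair acts irreducibly on $\Pi$, since otherwise these eigenvalues would be powers of $\zeta$.

Let $Z$ act by $\pm1$ on the two eigenlines in $\Pi$, and by $0$ on $\Pi'$. The \emph{twist} of $T$ by $s\in\C$ is
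$$T^{(s)}=(e^{sZ}T_1e^{-sZ},\ e^{sZ}T_2e^{-sZ},\ T_3,\ldots,T_n).$$
It has the same product as $T$. Twists of other adjacent pairs are defined in the same way, and the next lemma applies to them as well.

\begin{lem}\label{lem:twist}
Suppose that $T$ is admissible and that $(T_1,T_2)$ is hyperbolic. If $\mathcal E(T^{(s)},b)$ is trivial for some $b$, then $T^{(s)}$ is admissible.
\end{lem}

\begin{proof}
Put $\Lambda=\nu Z^2+\sigma Z$, so that $e^{2\pi\sqrt{-1}\Lambda}=T_1T_2$. Consider the hypergeometric system with residues
$$\begin{pmatrix}\nu&\sigma\\0&0\end{pmatrix}\text{ at }0,\qquad\begin{pmatrix}0&0\\\sigma&\nu\end{pmatrix}\text{ at }1.$$
The sum of the residues has eigenvalues $\nu\pm\sigma$, and $2\sigma\notin\mathbb Z$. An irreducible pair in $GL_2$ is determined up to conjugacy by the traces and determinants of its two members and the trace of their product. So the monodromy of this system is conjugate to $(T_1,T_2)|_\Pi$.

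After conjugating and extending by zero on $\Pi'$, we obtain a system on $\mathcal V$ with residues $J_1,J_2$ such that $J_1+J_2=\Lambda$. It has a fundamental solution $G(1/\lambda)\lambda^\Lambda$ with monodromy exactly $(T_1,T_2)$. Here $G$ is holomorphic and invertible on the unit disc.

Let $u=(u_1,u_3,\ldots,u_n)$ vary in a small polydisc of distinct points. Choose $\rho>0$ such that $u_3,\ldots,u_n$ stay outside the disc $|\lambda-u_1|\leq\rho$. For $|\varepsilon|<\rho/2$ and $\tau\in\C^*$, we glue two connections.
\begin{itemize}
\item On $|\lambda-u_1|>\rho/2$, take the flat bundle with monodromy $(T_1T_2,T_3,\ldots,T_n)$, extended over $u_3,\ldots,u_n,\infty$ as before. On the annulus $\rho/2<|\lambda-u_1|<\rho$, trivialize it so that $(\lambda-u_1)^\Lambda$ is the fundamental solution.
\item On $|\lambda-u_1|<\rho$, take the system with residues $\tau^ZJ_1\tau^{-Z}$ at $u_1$ and $\tau^ZJ_2\tau^{-Z}$ at $u_2=u_1+\varepsilon$.
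\end{itemize}
The transition function on the annulus is
$$\tau^Z\,G\Bigl(\frac{\varepsilon}{\lambda-u_1}\Bigr)\,\tau^{-Z}.$$
It is holomorphic in $(\varepsilon,\tau,u)$, including at $\varepsilon=0$. Let $\mathcal P$ be this connected parameter space.

Put $\varepsilon=e^\ell$ and $\tau=e^{\sigma\ell+s}$. With $\lambda'=(\lambda-u_1)/\varepsilon$, we have
$$\tau^ZG(1/\lambda')\tau^{-Z}(\lambda-u_1)^\Lambda=\tau^Z\,G(1/\lambda')\lambda'^{\Lambda}\cdot e^{-sZ}e^{\nu\ell Z^2}.$$
The projection $Z^2$ commutes with $T_1$ and $T_2$. Hence the glued bundle is $\mathcal E(T^{(s)},b)$, where $b=b(\ell,u)$ runs through an open subset of $\mathcal B$.

Taking $s=0$, we see that the family has a trivial member. So the coefficient of $\lambda^{-2}$ in the connection matrix at $\infty$, which is $UM$, is meromorphic on $\mathcal P$. Let $P$ be a polynomial on the space of all operators that vanishes on $Y$. Suppose that $P(U)$ is not identically zero on $\mathcal P$. Since $T$ is admissible, the zero divisor of $P(U)$ contains all points $(e^\ell,e^{\sigma\ell},u)$.

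Now fix $\tau$ and $u$. The zero divisor contains the points of the disc $|\varepsilon|<\rho/2$ given by
$$\varepsilon=\exp\Bigl(\frac{\log\tau+2\pi\sqrt{-1}\,m}{\sigma}\Bigr),\qquad m\in\mathbb Z.$$
As $\sigma\notin\mathbb R$, these points accumulate at $0$. So the divisor contains the whole disc. This holds for every $\tau$ and $u$, which is absurd. Hence $P(U)=0$ on $\mathcal P$, and the lemma follows.
\end{proof}

\subsection{Description of the field}

\begin{prop}\label{prop:dense}
We have $Y=\cU$.
\end{prop}

\begin{proof}
For $i<j$, consider the following operation on tuples. Move $T_j$ to position $i+1$ by braid moves that leave $T_j$ itself unchanged. Twist the pair $(T_i,T_j)$ by $s_{ij}$, and then apply the inverse braid.

For $T^0$, the trace of $T_i^0T_j^0$ on $\Pi=\langle\varphi_i,\varphi_j\rangle$ is $\zeta(2-S_{ij}^2)$. So the pair is hyperbolic by (\ref{eqn:S}), and the operation is defined and holomorphic near $T^0$. Compose these operations over all $i<j$, in some order. We obtain tuples $T(s)$ depending on $\binom n2$ small parameters. Triviality of $\mathcal E(T,b^0)$ is an open condition, so every $T(s)$ is admissible by Lemma \ref{lem:twist}. It remains to bound the rank of the map
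$$(s,b)\mapsto U(T(s),b)\in Y.$$

On $\Pi$, the operator $\zeta^{-1}T_i^0T_j^0$ is the Serre operator of $\chi|_\Pi$. It is an isometry whose eigenvalues are not $\pm1$. Hence its eigenlines are isotropic, and $e^{sZ}$ is an isometry of $\chi|_\Pi$. It follows that the twist replaces $(\varphi_i,\varphi_j)$ by $(e^{sZ}\varphi_i,e^{sZ}\varphi_j)$ in the mutated basis, which remains exceptional.

Thus the $(i,j)$ operation, applied to $T^0$, comes from a curve of exceptional bases. Let $X_{ij}\in\operatorname{End}(\mathcal V)$ be its derivative at $s_{ij}=0$. The operator $X_{ij}$ kills $\varphi_k$ for $k\notin[i,j]$, and it takes values in $\langle\varphi_i,\ldots,\varphi_j\rangle$. The vector $X_{ij}\varphi_i=Z\varphi_i$ has a nonzero component along $\varphi_j$, because $\varphi_i$ is not isotropic. So the $(j,i)$ entry of $X_{kl}$ vanishes unless $[i,j]\subset[k,l]$, and it is nonzero for $(k,l)=(i,j)$. Hence the $X_{ij}$ are linearly independent.

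Suppose that the derivative of $U(T(s),b^0)$ at $s=0$ vanishes in the direction $(c_{ij})$, and put $X=\sum c_{ij}X_{ij}$. The tuple $T(s)$ is conjugate to the monodromy of (\ref{eqn:fuchs}) for $U(T(s),b^0)$. So its conjugation invariants are stationary in this direction. For the tuple of an exceptional basis with Gram matrix $S$,
$$\tr\bigl((T_k-1)(T_l-1)\bigr)=-\zeta S_{kl}^2\qquad(k<l).$$
By (\ref{eqn:S}), the Gram matrix is stationary as well. That is, $X$ is an infinitesimal isometry of $\chi$.

Such an $X$ commutes with the Serre operator. Write $K_0(\PP^r)\otimes\C=\C[h]/(h^n)$ with $h=\log[\mathcal O(1)]$. The Serre operator is multiplication by $\pm e^{-nh}$, so $X$ is multiplication by a polynomial in $h$. Since the adjoint of $h$ is $-h$, this polynomial is odd. These polynomials form a space of dimension $\lfloor n/2\rfloor$.

Finally, the eigenvalues of $U(T(s),b)$ are local coordinates on $\mathcal B$. We conclude that
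$$\dim Y\geq n+\binom n2-\lfloor n/2\rfloor,$$
which is $\dim\cU$ by (\ref{eqn:dimU}).
\end{proof}

From now on, we regard
$$\F:=\C(\cU)$$
as a field of functions of $t$. It is stable under the $\partial_a$. By (\ref{eqn:entries}), it contains $U_{0,r-a}=(1-a)t_a$ for every $a\neq1$.

\begin{lem}\label{lem:tq}
The functions $t_1$ and $q$ are algebraically independent over $\F$.
\end{lem}

\begin{proof}
We have $E_1t_1=n$. If $t_1$ were algebraic over $\F$, its normalized trace would be an element $f\in\F$ with $E_1f=n$. The restriction of $f$ to a general $\C^*$-orbit would be a logarithm, which is not rational.

Put $\beta=E_2t_1=\sum_cU_{0c}U_{r-1,r-c}$. Since $r\geq2$, both $U_{00}$ and $U_{r-1,r}$ are coordinates on $\cU$. So $\beta$ is a polynomial of degree exactly $2$.

Suppose that $q$ is algebraic over $\F(t_1)$, of degree $m$. Its norm $f\in\F(t_1)^\times$ satisfies $E_2f=m\beta f$. The leading coefficient $f_0\in\F^\times$ of $f$ at $t_1=\infty$ satisfies the same equation. But $E_2$ is a quadratic vector field by (\ref{eqn:Ej}), so $E_2f_0/f_0$ has degree at most $1$. This is a contradiction.
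\end{proof}

\section{Poles of the potentials}\label{sec:poles}

In this section, we find a divisor in $\cU$ along which the potentials of all genera are singular.

\subsection{A component of \texorpdfstring{$\Delta=0$}{Delta=0}}

\begin{lem}\label{lem:point}
There is a point $U^*\in\cU$ with distinct eigenvalues at which
$$\psi_n=0,\qquad\psi_j\neq0\ \ (j<n),\qquad\psi_{na}\neq0\ \ (a\geq1),\qquad D_n\psi_n\neq0.$$
\end{lem}

\begin{proof}
Choose a unit vector $v_1$ with $(v_1,H^a)\neq0$ for all $a$. The plane $\langle\one,v_1\rangle$ is nondegenerate. Since $n\geq3$, it contains no $H^a$ with $a\geq1$. So there is a unit vector $v_n$ orthogonal to this plane with $(v_n,H^a)\neq0$ for all $a\geq1$. The projection of $\one$ to $\langle v_1,v_n\rangle^\perp$ has square $-(v_1,\one)^2\neq0$. Hence this subspace has an orthonormal basis $v_2,\ldots,v_{n-1}$ with all $(v_j,\one)\neq0$.

Put $U=\sum u_iP_i$ for general $u_1,\ldots,u_n$. Then every entry $U_{ab}=\sum_iu_i\psi_{ia}\psi_{ib}$ is nonzero. Since $\psi_{nr}\neq0$, we have $\mu v_n\neq0$, so $V_{nj}\neq0$ for some $j<n$. Therefore the sum in (\ref{eqn:Dpsi}) is nonzero for $i=n$.

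It remains to move $U$ into $\cU$. Choose nonzero numbers $d_a$ with $d_a/d_{a+1}=U_{a,r-1-a}/n$. The product $d_ad_{r-a}$ does not depend on $a$, and we may scale it to $1$. Then $d=\operatorname{diag}(d_a)$ is an isometry that commutes with $\mu$. The operator $U^*=dUd^{-1}$ lies in $\cU$ and has the required properties.
\end{proof}

Near $U^*$, the divisor $\Delta=0$ is smooth with local equation $\psi_n$. Let $\Delta_0$ be the irreducible factor of $\Delta$ that vanishes at $U^*$, and let $\operatorname{ord}$ be the corresponding valuation of $\F$. By Lemma \ref{lem:tq}, the $\Delta_0$-adic valuation is also defined on $\F(t_1,q)$.

\begin{lem}\label{lem:trivial}
The valuation $\operatorname{ord}$ is trivial on $\C(t_0,\ldots,t_r,q)$.
\end{lem}

\begin{proof}
Otherwise $\Delta_0$ is a polynomial in $t_0,t_2,\ldots,t_r$ alone. The polynomial $\Delta$ is invariant under the translations $U\mapsto U+c$ and under the $\C^*$-action $U\mapsto c\cdot c^{-\mu}Uc^{\mu}$. Both groups are connected, so they preserve $\Delta_0$ up to a character.

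The character of the additive group is trivial. So is that of $\C^*$, because $\Delta$ does not vanish at the fixed point $nH\cup$. Thus $\Delta_0$ is independent of $t_0$ and has weight zero. Since $t_2,\ldots,t_r$ have negative weights, $\Delta_0$ is constant. This is a contradiction.
\end{proof}

\subsection{Non-holonomicity}

\begin{lem}\label{lem:poles}
Let $1\leq a\leq r$.
\begin{enumerate}
\item If $f\in\F$ and $\operatorname{ord}f<0$, then $\operatorname{ord}\partial_af=\operatorname{ord}f-2$.
\item We have $\operatorname{ord}\partial_a^3F_0=-1$, $\operatorname{ord}\partial_aF_1=-2$, and $\operatorname{ord}F_g=5-5g$ for $g\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector fields $D_i$ are holomorphic at $U^*$. By Lemma \ref{lem:point}, the term $(\psi_{na}/\psi_n)D_n$ of (\ref{eqn:Di}) raises the order of a pole by exactly $2$. The other terms raise it by at most $1$. This proves (1). Together with (\ref{eqn:low}), the same computation gives the cases $g=0,1$ of (2).

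Let $g\geq2$. The entries of $R$ and the $\sT^i_c$ are holomorphic at $U^*$. By (\ref{eqn:vertex}), a vertex of genus $h$ and valence $m$ contributes a pole of order at most
$$(2h-2+m)+(3h-3+m)=5h-5+2m.$$
It contributes no pole unless its label is $n$. Summing over vertices, a graph with $e$ edges contributes a pole of order at most $5g-5-e$.

So the only term with a pole of order $5g-5$ comes from the graph with one vertex, of label $n$, and no edges. This term is
$$\frac{\langle\tau_2^{3g-3}\rangle_g}{(3g-3)!}\,(\sT^n_2)^{3g-3}\,\psi_n^{\,5-5g}.$$
The intersection number is positive \cite{iz}. The factor $\sT^n_2$ is nonzero at $U^*$ by (\ref{eqn:T2}) and Lemma \ref{lem:point}.
\end{proof}

\begin{thm}[Non-holonomicity]\label{thm:nonhol}
Let $r\geq2$, $g\geq0$ and $1\leq a\leq r$. No nonzero linear differential operator in $\partial_a$ with coefficients in $\C(t_0,\ldots,t_r,q)$ annihilates $F_g$.
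\end{thm}

\begin{proof}
If such an operator existed, the derivatives $\partial_a^jF_g$ would span a finite-dimensional space over $\C(t_0,\ldots,t_r,q)$. For $j\geq3$ they lie in $\F$ by Proposition \ref{prop:fg}, and they have distinct valuations by Lemma \ref{lem:poles}. By Lemma \ref{lem:trivial}, they are linearly independent.
\end{proof}

\section{Irreducibility for \texorpdfstring{$\PP^2$}{P2}}\label{sec:plane}

In this section, we take $r=2$ and prove the Main Theorem.

\subsection{Preparations}
Put $(x,y,z)=(\Phi_0,\Phi_0',\Phi_0'')$ and $K=\C(x,y,z)$.

\begin{lem}\label{lem:K}
The functions $x,y,z$ are algebraically independent over $\C$, and $f_g\in K\setminus\C$ for all $g\geq0$.
\end{lem}

\begin{proof}
Use $t_0,t_2,X$ as coordinates. By (\ref{eqn:entries}),
$$U_{11}=t_0+t_2^{-1}z,\qquad U_{12}=2t_2^{-2}(3z-y),\qquad U_{22}=3t_2^{-3}(9z-9y+2x).$$
So $\F=\C(t_0,t_2,x,y,z)$. This field has transcendence degree $5$ by Proposition \ref{prop:dense}. By Proposition \ref{prop:fg}, we have $f_g\in\F$. Since $f_g$ depends only on $X$, it lies in $K$. It is not constant, because $N_{g,d}>0$ for large $d$.
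\end{proof}

By (\ref{eqn:kontsevich}), the derivation $d/dX$ of $K$ is
$$\delta=y\frac{\partial}{\partial x}+z\frac{\partial}{\partial y}+\frac BA\frac{\partial}{\partial z},$$
where
$$A=27+2y-3z,\qquad B=6x-33y+54z+z^2.$$
It acts on $\Omega=\Omega_{K/\C}$ and its symmetric powers by $\delta(df)=d(\delta f)$. The plane
$$N=\{\theta\in\Omega:\theta(\delta)=0\}$$
is stable under $\delta$.

We also allow nonconstant coefficients. Let $(k,\partial)$ be any differential field containing $\C$, with $\partial\C=0$. On the rational function field $k(x,y,z)$ we put
$$\sD=\delta+\partial,\qquad\xi=A\sD,$$
where $\delta$ is $k$-linear and $\partial$ acts on coefficients. The derivation $\xi$ preserves $k[x,y,z]$ and raises degrees by at most $1$.

For $k=\C$, we let $\xi$ act on forms by the Lie derivative. This action preserves polynomial forms and raises the degree of their coefficients by at most $1$. For $\theta\in\Omega$,
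\begin{equation}\label{eqn:lie}
\xi\theta=A\,\delta\theta+\theta(\delta)\,dA.
\end{equation}
In particular, $\xi=A\delta$ on $\Sym^mN$.

\begin{lem}\label{lem:finite}
Every finite-dimensional $\delta$-stable subspace of $\C[x,y,z,dx,dy,dz]$ consists of constants.
\end{lem}

\begin{proof}
Give $x,y,z$ the weights $4,3,2$, and give $dx,dy,dz$ the same weights. Then $A$ has weighted degree $3$ and $B$ has weighted degree $4$. So $\delta$ lowers the weighted degree of every rational function in these six variables. Hence $\delta$ is nilpotent on the given subspace.

On the other hand, $\delta$ is regular at the origin and vanishes there. The eigenvalues of its linear part are the roots of
$$27s^3-54s^2+33s-6=(3s-1)(3s-2)(3s-3).$$
They are positive. So the linear part acts invertibly on homogeneous polynomials of positive degree in the six variables. Looking at the nonconstant term of lowest degree, we see that no power of $\delta$ kills a nonconstant polynomial.
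\end{proof}

Let $\mathcal C$ be the curve $A=B=0$. It is a parabola in the plane $A=0$, with coordinate $z$. So a polynomial of degree at most $1$ that vanishes on $\mathcal C$ is a multiple of $A$.

\begin{lem}\label{lem:darboux}
Suppose that $P\in k[x,y,z]$ divides $\xi P$ and does not vanish identically on $\mathcal C$. Then $P\in k$.
\end{lem}

\begin{proof}
The quotient $\xi P/P$ has degree at most $1$. It vanishes on $\mathcal C$, since $\xi P$ does. Hence $\sD P=\kappa P$ for some $\kappa\in k$.

Write $P=\sum c_jP_j$, where $P_j\in\C[x,y,z]$ and the $c_j\in k$ are linearly independent over $\C$. Then
$$\sum c_j\,\delta P_j=\sum(\kappa c_j-\partial c_j)P_j.$$
Applying $\C$-linear functionals $k\to\C$, we find that the $\C$-span of the $P_j$ is $\delta$-stable. Now use Lemma \ref{lem:finite}.
\end{proof}

\subsection{Formal analysis along \texorpdfstring{$\mathcal C$}{C}}
The functions $z,A,B$ are polynomial coordinates. We have $\xi z=B$ and
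$$\xi A=2zA-3B,\qquad\xi B=(3A-81-24z)A+(54+2z)B.$$
Adjoin $w=\sqrt{2z+27}$, and set
$$\hO=k(w)[\![A,B]\!].$$
Let $\fm$ be its maximal ideal and $\widehat K$ its fraction field. The ring $\hO$ is faithfully flat over the local ring $\mathcal O$ of $\mathbb A^3_k$ at the generic point of $\mathcal C$. In particular, $\hO\cap k(x,y,z)=\mathcal O$.

We have $\xi\hO\subset\fm$. On $\fm/\fm^2$, the operator $\xi$ has trace $4z+54=2w^2$ and determinant $4z^2+36z-243=w^2(w^2-36)$. So its eigenvalues are
$$w^2+6w\qquad\text{and}\qquad w^2-6w.$$
They are linearly independent over $\mathbb Q$. Hence $\xi$ is invertible on $\fm^j/\fm^{j+1}$ for every $j\geq1$, and so it is bijective on $\fm$. It follows that
$$\hO=L\oplus\fm,\qquad\text{where }L=\ker\xi$$
is a field that maps isomorphically onto $k(w)$.

Let $W\in L$ lift $w$, and put $\lambda_\pm=W^2\pm6W$. The operators $\xi-\lambda_\pm$ are bijective on $\fm^2$, so eigenvectors in $\fm/\fm^2$ lift to $\fm$. We obtain
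\begin{equation}\label{eqn:linear}
\hO=L[\![p_+,p_-]\!],\qquad\xi L=0,\qquad\xi p_\pm=\lambda_\pm p_\pm.
\end{equation}

\begin{lem}\label{lem:local1}
If $f\in\widehat K$ and $\xi f\in L$, then $f\in L$. In particular, $\xi f=0$.
\end{lem}

\begin{proof}
Write $f=P/Q$ with $P,Q\in\hO$ coprime. Then $Q$ divides $\xi Q$. Write $\xi Q/Q=c+\xi h$ with $c\in L$ and $h\in\fm$. Then $e^{-h}Q$ is an eigenvector of $\xi$.

Distinct Laurent monomials $p_+^ip_-^j$ have distinct eigenvalues $i\lambda_++j\lambda_-$. So $e^{-h}Q$ is a monomial, and $f$ is a Laurent series in $p_+,p_-$. The condition $\xi f\in L$ forces all its nonconstant terms to vanish.
\end{proof}

\begin{lem}\label{lem:local2}
Let $k=\C$. If $\theta\in\Sym^mN\otimes\widehat K$ satisfies $\xi\theta\in\widehat K\theta$, then $\theta\in\widehat K\cdot(dW)^m$.
\end{lem}

\begin{proof}
The forms $dW,dp_+,dp_-$ are a basis of the $\hO$-module spanned by $dx,dy,dz$. So $N\otimes\widehat K$ has the basis
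$$dW,\qquad\omega=\lambda_-\frac{dp_+}{p_+}-\lambda_+\frac{dp_-}{p_-}.$$
By (\ref{eqn:linear}),
$$\xi\,dW=0,\qquad\xi\omega=\lambda_-\,d\lambda_+-\lambda_+\,d\lambda_-=-12W^2\,dW.$$

Write $\theta=\sum_{j\leq J}c_j\,\omega^j(dW)^{m-j}$ with $c_J\neq0$, and let $\xi\theta=c\,\theta$. If $J\geq1$, the top two coefficients give
$$\xi c_J=c\,c_J,\qquad\xi c_{J-1}-12JW^2c_J=c\,c_{J-1}.$$
Hence $\xi(c_{J-1}/c_J)=12JW^2$, a nonzero element of $L$. This contradicts Lemma \ref{lem:local1}.
\end{proof}

\subsection{Invariant structures}

\begin{prop}\label{prop:constants}
For every $(k,\partial)$, each element of $k(x,y,z)$ killed by $\sD$ lies in $k$.
\end{prop}

\begin{proof}
Let $P/Q\neq0$ be such an element, with $P$ and $Q$ coprime polynomials. Then $P$ divides $\xi P$ and $Q$ divides $\xi Q$. By Lemma \ref{lem:local1}, $P/Q$ lies in $L^\times$, so it is a unit of $\mathcal O$. Hence neither $P$ nor $Q$ vanishes identically on $\mathcal C$. Now apply Lemma \ref{lem:darboux}.
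\end{proof}

Let $\overline K$ be the algebraic closure of $K$.

\begin{prop}\label{prop:stable}
The only nonzero proper $\delta$-stable subspace of $\Omega\otimes\overline K$ is $N\otimes\overline K$.
\end{prop}

\begin{proof}
Any other stable plane would meet $N\otimes\overline K$ in a stable line. So it suffices to show that there is no stable line. We take $k=\C$.

Suppose first that a stable line lies in $N\otimes\overline K$. The product of the Galois conjugates of a generator is a nonzero $\theta\in\Sym^mN$ with $m\geq1$ and $\delta\theta\in K\theta$. Rescale $\theta$ so that its coefficients are polynomials without a common factor. Then $\xi\theta=c\,\theta$ for a polynomial $c$ of degree at most $1$.

By Lemma \ref{lem:local2}, we have $\theta=f\,(dW)^m$. Since $dW$ is part of a basis, the coefficients of $\theta$ generate the ideal $(f)\subset\hO$. They have no common factor, so this ideal is either $\fm$-primary or the unit ideal. As $\dim\hO=2$, a principal ideal is not $\fm$-primary. Thus $f$ is a unit, and $c=\xi f/f\in\fm$. So $c$ vanishes on $\mathcal C$, and $c=\kappa A$ with $\kappa\in\C$. We get $\delta\theta=\kappa\theta$, which contradicts Lemma \ref{lem:finite}.

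Suppose next that a stable line is spanned by a form $\alpha$ with $\alpha(\delta)=1$. Since $(\delta\alpha)(\delta)=\delta(1)=0$, we have $\delta\alpha=0$. Averaging over Galois conjugates, we may assume that $\alpha\in\Omega$. By (\ref{eqn:lie}), $\xi\alpha=dA$.

Choose $h\in\fm$ with $\xi h=A$. The form $\alpha-dh$ lies in $N\otimes\widehat K$ and is killed by $\xi$. By Lemmas \ref{lem:local2} and \ref{lem:local1}, it equals $f\,dW$ with $f\in L$. So the coefficients of $\alpha$ lie in $\hO$, and hence in $\mathcal O$.

Let $P$ be an irreducible polynomial along which $\alpha$ has a pole. Since $\xi\alpha$ has no pole, $P$ divides $\xi P$. By the previous paragraph, $P$ does not vanish identically on $\mathcal C$. This contradicts Lemma \ref{lem:darboux}. So $\alpha$ is a nonzero polynomial form with $\delta\alpha=0$, which again contradicts Lemma \ref{lem:finite}.
\end{proof}

\begin{cor}\label{cor:exchange}
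If $K'\neq\C$ is a differential field with $\C\subset K'\subset\overline K$, then $\overline K$ is algebraic over $K'$.
\end{cor}

\begin{proof}
The differentials of the elements of $K'$ span a $\delta$-stable subspace of $\Omega\otimes\overline K$. Its dimension is $\trdeg_\C K'\geq1$. If it were $N\otimes\overline K$, then $\delta$ would vanish on $K'$. But the constants of $\overline K$ are algebraic over those of $K$, so they equal $\C$ by Proposition \ref{prop:constants}. Hence $\trdeg_\C K'=3$ by Proposition \ref{prop:stable}.
\end{proof}

\subsection{Irreducibility}
We use the language of differentially closed fields, for which we refer to \cite{mo}. Let $\mathsf p$ be the type of $(x,y,z)$ over $\C$. We need the following result.

\begin{thm}[{\cite[Theorem 1.3]{jm}}]\label{thm:jm}
Let $\operatorname{tp}(a/B)$ be a stationary nonalgebraic type of finite rank over constant parameters $B$. Suppose that $a\in\operatorname{acl}(Bc)$ whenever $c\in\operatorname{acl}(Ba)\setminus\operatorname{acl}(B)$. Then either the type is minimal, or it admits a finite-to-one definable map to the generic type of a logarithmic differential equation on a simple abelian variety of dimension greater than $1$.
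\end{thm}

The hypothesis holds for $\mathsf p$ by Corollary \ref{cor:exchange}. Proposition \ref{prop:constants} says that a generic solution adds no new constants to any differential field. That is, $\mathsf p$ is orthogonal to the constants. This excludes the second alternative, in which the type is almost internal to the constants. So $\mathsf p$ is minimal.

In terms of differential fields $\C\subset k\subset k'$ of functions of $X$, minimality and orthogonality have the following consequences.
\begin{enumerate}
\item[(a)] The transcendence degree of $k(\Phi_0,\Phi_0',\Phi_0'')$ over $k$ is $0$ or $3$.
\item[(b)] Suppose that it is $3$, and that $k'$ is generated over $k$ by a tuple whose type is internal to the constants. Then the transcendence degree over $k'$ is also $3$.
\end{enumerate}

\begin{thm}[Irreducibility]\label{thm:main}
Let $g\geq0$ and let $k$ be a field of order two. Then $f_g,f_g',f_g''$ are algebraically independent over $k$, while $f_g'''$ is algebraic over $\C(f_g,f_g',f_g'')$.
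\end{thm}

\begin{proof}
Let $\C=k_0\subset\cdots\subset k_m=k$ be a sequence of steps. We show by induction that $\trdeg(k_iK/k_i)=3$. For $i=0$, this is Lemma \ref{lem:K}.

Suppose that $k_i\subset k_{i+1}$ is a step of type (1). Then
$$\trdeg(k_{i+1}K/k_{i+1})\geq3-2=1,$$
so this transcendence degree equals $3$ by (a).

A step of type (2) or (3) is generated by a tuple whose type is internal to the constants. Indeed, the solutions of a linear equation form a finite-dimensional vector space over the constants. Likewise, two points of an abelian variety with the same logarithmic derivative differ by a constant point. So (b) applies, and the induction is complete.

By Lemma \ref{lem:K} and Corollary \ref{cor:exchange}, the field $K$ is algebraic over the differential field generated by $f_g$. Hence $f_g$ and its derivatives generate an extension of $k$ of transcendence degree $3$. A relation among $f_g,f_g',f_g''$ over $k$ would bound this degree by $2$. So these three functions are independent over $k$. They form a transcendence basis of $K$ over $\C$, which gives the last assertion.
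\end{proof}

\begin{cor}\label{cor:recursion}
For every $g\geq0$, the sequence $(N_{g,d})_{d\geq1}$ satisfies no nontrivial linear recursion whose coefficients are polynomials in $d$.
\end{cor}

\begin{proof}
Such a recursion would give one for $N_{g,d}/(3d-1+g)!$, and hence a linear differential equation for $\Phi_g$ over $\C(e^X)$. Then $f_g$ would lie in a field of order two, contrary to Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bjl} W. Balser, W. B. Jurkat, D. A. Lutz, \emph{On the reduction of connection problems for differential equations with an irregular singular point to ones with only regular singularities, I}, SIAM J. Math. Anal. 12 (1981).

\bibitem{bo} A. Bondal, \emph{A symplectic groupoid of triangular bilinear forms and the braid group}, Izv. Math. 68 (2004).

\bibitem{cl} S. Cantat, F. Loray, \emph{Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation}, Ann. Inst. Fourier 59 (2009).

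\bibitem{cm} J. A. Cruz Morales, T. Milanov, \emph{Dubrovin conjecture and the second structure connection}, arXiv:2410.09709.

\bibitem{di} P. Di Francesco, C. Itzykson, \emph{Quantum intersection rings}, in: The moduli space of curves, Birkh\"auser, 1995.

\bibitem{du} B. Dubrovin, \emph{Painlev\'e transcendents and two-dimensional topological field theory}, arXiv:math/9803107.

\bibitem{fgs} P. Flajolet, S. Gerhold, B. Salvy, \emph{On the non-holonomic character of logarithms, powers, and the $n$-th prime function}, arXiv:math/0501379.

\bibitem{gt} D. Genlik, H.-H. Tseng, \emph{Higher genus Gromov--Witten theory of $[\mathbb C^n/\mathbb Z_n]$ II: crepant resolution correspondence}, arXiv preprint, 2023.

\bibitem{gi1} A. Givental, \emph{Elliptic Gromov--Witten invariants and the generalized mirror conjecture}, in: Integrable systems and algebraic geometry, World Scientific, 1998.

\bibitem{gi2} A. Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001).

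\bibitem{go} W. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).

\bibitem{gu1} D. Guzzetti, \emph{Stokes matrices and monodromy of the quantum cohomology of projective spaces}, Comm. Math. Phys. 207 (1999).

\bibitem{gu2} D. Guzzetti, \emph{The singularity of Kontsevich's solution for $QH^*(CP^2)$}, arXiv:math-ph/0301011.

\bibitem{iz} C. Itzykson, J.-B. Zuber, \emph{Combinatorics of the modular group II: the Kontsevich integrals}, Internat. J. Modern Phys. A 7 (1992).

\bibitem{ja} R. Jaoui, \emph{Generic planar algebraic vector fields are strongly minimal and disintegrated}, Algebra Number Theory 15 (2021).

\bibitem{jm} R. Jaoui, R. Moosa, \emph{Abelian reduction in differential-algebraic and bimeromorphic geometry}, arXiv:2207.07515.

\bibitem{ji} M. Jimbo, \emph{Monodromy problem and the boundary condition for some Painlev\'e equations}, Publ. RIMS 18 (1982).

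\bibitem{km} M. Kontsevich, Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994).

\bibitem{lp} H. Lho, R. Pandharipande, \emph{Stable quotients and the holomorphic anomaly equation}, Adv. Math. 332 (2018).

\bibitem{mah} K. Mahler, \emph{On algebraic differential equations satisfied by automorphic functions}, J. Austral. Math. Soc. 10 (1969).

\bibitem{mal} B. Malgrange, \emph{Sur les d\'eformations isomonodromiques I: singularit\'es r\'eguli\`eres}, Progr. Math. 37, Birkh\"auser, 1983.

\bibitem{man} Yu. Manin, \emph{Sixth Painlev\'e equation, universal elliptic curve, and mirror of $\mathbf P^2$}, Amer. Math. Soc. Transl. Ser. 2, 186 (1998).

\bibitem{mo} R. Moosa, \emph{Six lectures on model theory and differential-algebraic geometry}, arXiv preprint, 2022.

\bibitem{ni} K. Nishioka, \emph{A conjecture of Mahler on automorphic functions}, Arch. Math. 53 (1989).

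\bibitem{ppz} R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Relations on $\overline{\mathcal M}_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015).

\bibitem{te} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).

\bibitem{uw} H. Umemura, H. Watanabe, \emph{Solutions of the second and fourth Painlev\'e equations, I}, Nagoya Math. J. 148 (1997).

\bibitem{wa} H. Watanabe, \emph{Birational canonical transformations and classical solutions of the sixth Painlev\'e equation}, Ann. Scuola Norm. Sup. Pisa 27 (1998).

\end{thebibliography}

\end{document}
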